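\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[The last spectral gap in a strong field]{The last spectral gap
of periodic Schr\"odinger operators with strong magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For real-analytic periodic potentials ${\bf A}$ and $V$ on $\R^n$,
$n\geq2$, we show that the spectrum of
$(ih\,d+{\bf A})^*(ih\,d+{\bf A})+V$ has no gaps above
$C|\log h|^{4n}$. Gaps can occur at energies independent of $h$, so
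this locates the last gap up to a logarithmic factor. The bound follows
from a Bethe--Sommerfeld theorem for perturbations of relative size
$|\log h|^{-2n}$, which may affect the second order terms. Earlier
results required the perturbation to be a positive power of $h$.
\end{abstract}
\maketitle

\section*{Introduction}

Let $\Gamma$ be a lattice in $\R^n$, $n\geq2$, and let
$\Gamma^*=\{\gamma:\gamma\cdot l\in2\pi\Z\text{ for all }l\in\Gamma\}$.
Given a real $\Gamma$-periodic 1-form ${\bf A}$ and a real
$\Gamma$-periodic function $V$, we study the operator
\[
H^h=(ih\,d+{\bf A})^*(ih\,d+{\bf A})+V
\]
in $L^2(\R^n)$. The magnetic field ${\bf B}=d{\bf A}$ may be any
periodic closed 2-form with zero mean, and small $h$ corresponds to
strong fields. The gaps of $H^h$ end at the energy
\[
E_*(h)=\inf\{E:[E,\infty)\subset\Spec H^h\}.
\]
Our subject is the size of $E_*(h)$ as $h\to0$.

A periodic function belongs to the Gevrey class $G^s$, $s\geq1$, if its
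Fourier coefficients are $O(e^{-c|\gamma|^{1/s}})$ for some $c>0$. Thus
$G^1$ consists of the real-analytic functions.

\begin{theorem}\label{t:main}
If ${\bf A}$ and $V$ are of class $G^s$, there is a constant $C$ such
that
\[
E_*(h)\leq C|\log h|^{4ns},\qquad 0<h\leq1/2 .
\]
In particular, $H^h$ has $O(h^{-n}|\log h|^{2n^2s})$ gaps in all. If
${\bf A}=0$, the exponent $4ns$ can be replaced by $2ns$.
\end{theorem}

In terms of a coupling constant $\lambda\geq2$, for analytic data the
gaps of $(i\,d+\lambda{\bf A})^*(i\,d+\lambda{\bf A})$ lie below
$C\lambda^2(\log\lambda)^{4n}$, and those of $-\Delta+\lambda V$ lie
below $C\lambda(\log\lambda)^{2n}$. The following examples show that
only the logarithms can be improved.

\begin{proposition}\label{p:sharp}
Let $\Gamma=\Z^n$. In each of the following classes there are data and
$E_0>0$ such that $\Spec H^h\cap[0,E_0]$ has measure $O(h^\infty)$, and
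hence $\liminf_{h\to0}E_*(h)\geq E_0$:

(1) ${\bf A}=0$ and $V\in G^1$;

(2) $V=0$ and ${\bf A}\in G^s$, for any $s>1$ and any even $n$.
\end{proposition}

Gaps created by a strong periodic magnetic field were found by Hempel
and Herbst \cite{HH} for fields vanishing on open sets, by Kordyukov
\cite{K} for fields with isolated zeros, and by Helffer and Kordyukov
\cite{HK} for more general wells. These gaps lie at energies $O(h)$, and
their number is unbounded as $h\to0$.

That $E_*(h)$ is finite for fixed $h$ is the Bethe--Sommerfeld
conjecture. For smooth electric potentials it was proved in all
dimensions by Parnovski \cite{P}; see also Veliev \cite{V}. With a
magnetic potential it is due to Mohamed \cite{M} and Karpeshina
\cite{Ka} for $n=2$, and to Parnovski and Sobolev \cite{PS} in general.
The strongest earlier result on the dependence on $h$ that we know of is
Ivrii's \cite{I}. He treats smooth periodic perturbations of size
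$O(h^\varkappa)$, $\varkappa>0$, of an operator with constant
coefficients. After rescaling, this gives $E_*(h)=O(h^{-\delta})$ for
every $\delta>0$.

We deduce Theorem~\ref{t:main} from a result which needs only
logarithmic smallness. Consider a real symbol
$q(x,\xi)=\sum_{\gamma\in\Gamma^*}q_\gamma(\xi)e^{i\gamma\cdot x}$,
where each $q_\gamma$ is a polynomial of degree at most two. Let
$|q_\gamma|$ be the sum of the moduli of its coefficients, and put
\[
|q|_\sigma=\sum_\gamma|q_\gamma|\,e^{\sigma|\gamma|}.
\]
Denote by $P$ the Weyl quantization of $|\xi|^2+q$ with parameter
$\hbar$.

\begin{theorem}\label{t:general}
There are $c_0,\hbar_0>0$, depending only on $\Gamma$, with the
following property. Let $0<\hbar\leq\hbar_0$, $0<\sigma\leq1$ and
$K=\sigma^{-1}\log(1/\hbar)$. If
\begin{equation}\label{e:hyp}
K\leq\hbar^{-1/(8n)},\qquad |q|_\sigma\leq c_0K^{-2n},
\end{equation}
then $[1-\hbar^{4n+5},1+\hbar^{4n+5}]$ is contained in a single
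spectral band of $P$.
\end{theorem}

The theorem also applies to variable leading coefficients, which the
results of \cite{P,PS} do not cover. Bounded measurable coefficients can
in fact produce infinitely many gaps \cite{AGQ}. For a nearly flat
analytic metric we obtain an exponentially long interval without gaps.

\begin{corollary}\label{c:metric}
For $0<\sigma\leq1$ there are $E_1,c>0$, depending only on $\Gamma$ and
$\sigma$, such that every periodic metric $g$ with
$\sum_{j,k}|g_{jk}-\delta_{jk}|_{2\sigma}\leq\eps$ satisfies
$\Spec(-\Delta_g)\supset[E_1,\exp(c\,\eps^{-1/(2n)})]$.
\end{corollary}

As in \cite{V,P,PS,I}, we look for a quasimomentum at which exactly one
Floquet eigenvalue passes through the given energy. As in \cite{I}, we
find it by moving along the Fermi surface, using curvature at the
antipodal point. Those papers control the remaining eigenvalues through
a decomposition of momentum space into resonant zones, whose relation to
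Nekhoroshev's theorem was pointed out in \cite{BLM}. We avoid this
decomposition. We cover the energy sphere by small balls centered at
lattice directions and average over a single periodic flow in each ball.
This is the method of Lochak \cite{L} in classical mechanics, and
$1/(2n)$ is the stability exponent of Lochak--Neishtadt \cite{LN} and
P\"oschel \cite{Po}. Each ball then contributes a finite block of the
original Floquet matrix, which is monotone along a suitable curve in the
Fermi surface. The proof uses no earlier case of the conjecture.

We do not prove that the logarithm in Theorem~\ref{t:main} is necessary.
It appears because the momentum has to stay confined for times that are
a power of $1/\hbar$. For $n\geq3$ and a perturbation of fixed size,
Arnold diffusion is expected to destroy such confinement.

Section~\ref{s:floquet} sets up the Floquet matrices and a symbol
calculus for them. The model operators are constructed in
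Section~\ref{s:model}, and the covering in Section~\ref{s:cover}.
Section~\ref{s:proof} contains the proofs of the four statements above.

\section{General facts on Floquet matrices and symbols}\label{s:floquet}

Until Theorem~\ref{t:general} is proved, we assume \eqref{e:hyp} with
$c_0$ and $\hbar$ small. All constants, including those in $O(\cdot)$,
depend only on $\Gamma$. Put
\[
\eps=|q|_\sigma,\qquad N=4n+6,\qquad L=\log(1/\hbar),\qquad R=4(N+1)K.
\]
Note that $L\leq K\leq\hbar^{-1/16}$ and $\hbar\leq\sigma$.

Let $(e_m)$ be the standard basis of $\ell^2(\Gamma^*)$. For
$p\in\R^n$, assign to $e_m$ the momentum $\xi_m=p+\hbar m$. Functions of
$\xi$, such as the indicator $\one_X$ of a set $X\subset\R^n$, then act
as diagonal matrices. The Floquet fiber of the operator with Weyl symbol
$a=\sum a_\gamma(\xi)e^{i\gamma\cdot x}$ is
\[
\Op(a)e_m=\sum_\gamma a_\gamma(\xi_m+\hbar\gamma/2)\,e_{m+\gamma}.
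\]
It is symmetric when $a$ is real. The $\gamma$ with $a_\gamma\neq0$ are
called the \emph{frequencies} of $a$. We write $P(p)=\Op(|\xi|^2+q)$.

With $\xi'=\xi+\hbar\gamma$ we have
\[
|q_\gamma(\xi+\hbar\gamma/2)|\leq
|q_\gamma|(1+\hbar|\gamma|)^2\bigl(1+\min(|\xi|,|\xi'|)\bigr)^2 .
\]
Hence, for $\eps'=\sum|q_\gamma|(1+\hbar|\gamma|)^2\leq C\eps$,
\begin{equation}\label{e:rel}
\begin{split}
\|\Op(q)u\|&\leq C\eps'\|(1+|\xi|^2)u\|,\\
|(\Op(q)u,u)|&\leq C\eps'\bigl((1+|\xi|^2)u,u\bigr).
\end{split}
\end{equation}
So $P(p)$ is self-adjoint with eigenvalues
$\lambda_1(p)\leq\lambda_2(p)\leq\dots$, and the bands of $P$ are the
ranges of the $\lambda_j$. The same estimate gives
$|(\partial_pP(p)u,u)|\leq C((P(p)+1)u,u)$. By the min-max principle,
\begin{equation}\label{e:lip}
|\log(1+\lambda_j(p))-\log(1+\lambda_j(p'))|\leq C|p-p'|.
\end{equation}

For symbols that are polynomial in $\xi$ and have finitely many
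frequencies, define $\{a,b\}$ by
$\Op\{a,b\}=i\hbar^{-1}[\Op(a),\Op(b)]$. The product of the operators
with symbols $a(\xi)e^{i\gamma\cdot x}$ and $b(\xi)e^{i\gamma'\cdot x}$
has symbol
$a(\xi+\hbar\gamma'/2)b(\xi-\hbar\gamma/2)e^{i(\gamma+\gamma')\cdot x}$.
Their bracket is therefore
\begin{multline}\label{e:moyal}
ie^{i(\gamma+\gamma')\cdot x}\int_{-1/2}^{1/2}
\bigl[(\gamma'\cdot\nabla a)(\xi+\tau\hbar\gamma')\,
b(\xi-\tau\hbar\gamma)\\
-a(\xi+\tau\hbar\gamma')\,
(\gamma\cdot\nabla b)(\xi-\tau\hbar\gamma)\bigr]\,d\tau .
\end{multline}

Given a unit vector $\xi_0$ and $0<r\leq1$, expand a symbol as
$a=\sum a_{\gamma\beta}\eta^\beta e^{i\gamma\cdot x}$, where
$\eta=(\xi-\xi_0)/r$. For $1\leq t\leq2$ put
\[
\|a\|_t=\sum_{\gamma,\beta}|a_{\gamma\beta}|(1+\nu)e^{t\nu},\qquad
\nu=|\beta|+\sigma|\gamma|/4 .
\]
Then $\|q\|_2\leq C\eps$. In these norms the bracket obeys the same
estimate as the Poisson bracket; compare \cite{BGP}.

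\begin{lemma}\label{l:bracket}
If $0<d\leq t-1$ and the frequencies of $a$ and $b$ have length at most
$rd/\hbar$, then
\[
\|\{a,b\}\|_{t-d}\leq\frac{8}{\sigma rd}\,\|a\|_t\|b\|_t .
\]
\end{lemma}

\begin{proof}
It suffices to treat $a=\eta^\beta e^{i\gamma\cdot x}$ and
$b=\eta^{\beta'}e^{i\gamma'\cdot x}$, with indices $\nu,\nu'$. The
shifts in \eqref{e:moyal} move $\eta$ by at most $d/2$. So $\{a,b\}$ is
a combination of monomials of index at most $\nu+\nu'$, and the moduli
of its coefficients add up to at most
\[
r^{-1}(|\gamma'||\beta|+|\gamma||\beta'|)(1+d/2)^{|\beta|+|\beta'|}
\leq\frac{4\nu\nu'}{\sigma r}\,e^{d(\nu+\nu')/2}.
\]
Now use $(1+u)e^{-du/2}\leq2/d$ with $u=\nu+\nu'$.
\end{proof}

\section{The model operators}\label{s:model}

Fix a unit vector $\xi_0$. Let $B(t)$ be the closed ball of radius $t$
about $\xi_0$, and write
\[
|\xi|^2=1+\ell+w,\qquad \ell=2\xi_0\cdot(\xi-\xi_0),\qquad
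w=|\xi-\xi_0|^2 .
\]
We call a symbol \emph{resonant} if its frequencies are orthogonal to
$\xi_0$. The model operator at $\xi_0$ is the operator $\Op(|\xi|^2+z)$
of the next proposition.

\begin{proposition}\label{p:nf}
There is $c_1>0$ for which the following holds. Suppose that every
$\gamma\in\Gamma^*$ with $|\gamma|\leq R$ satisfies $\xi_0\cdot\gamma=0$
or $2|\xi_0\cdot\gamma|\geq\alpha$, and that
\begin{equation}\label{e:small}
\hbar^{1/4}\leq r\leq1/10,\qquad r\leq c_1\alpha/K,\qquad
\eps\leq c_1r^2 .
\end{equation}
Then there is a real resonant symbol $z$, independent of $p$, with
frequencies of length at most $R$ and $\|z\|_1\leq C\eps\leq r^2/200$.
Moreover, for each $p$ there is a unitary operator $U$, fixing every
$e_m$ with $\xi_m\notin B(2r)$, such that
\begin{gather}
\one_XU\one_Y=O(\hbar^\infty)\quad\text{if }\dist(X,Y)\geq r/100,
\label{e:local}\\
\bigl(P(p)U-U\Op(|\xi|^2+z)\bigr)\one_{B(r)}=O(\hbar^N).\label{e:conj}
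\end{gather}
\end{proposition}

\begin{proof}
The constants $C$ below do not depend on $c_1\leq1$. Put
$J=\lceil(N+1)L\rceil$, $t_j=2-j/J$ and $\eps_1=\|q\|_2$. We construct
real symbols $a_j=|\xi|^2+z_j+f_j$, $0\leq j\leq J$, with frequencies of
length at most $R$, such that $z_j$ is resonant and
\begin{equation}\label{e:ind}
\|f_j\|_{t_j}\leq e^{-j}\eps_1,\qquad
\|z_j\|_{t_j}\leq\eps_1\sum_{0\leq k<j}e^{-k}.
\end{equation}
Let $z_0=0$, and let $f_0$ be the part of $q$ with $|\gamma|\leq R$.

\emph{The symbols.} Given $a_j$, split $f_j=f'+f''$ into its resonant
part $f'$ and the rest. Define the real symbol $s_j$ with coefficients
$f''_\gamma/(2i\xi_0\cdot\gamma)$, and let $D=\{s_j,\cdot\}$. Then
\[
D\ell=-f'',\qquad \|s_j\|_{t_j}\leq e^{-j}\eps_1/\alpha .
\]
Let $g$ have frequencies of length at most $R$, and let
$1\leq k\leq J+1$. We may apply Lemma~\ref{l:bracket} $k$ times with
$d=1/(kJ)$, because $\hbar J^3R/r=O(\hbar^{1/2})$. Since
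$k^k\leq e^kk!$ and $J/\sigma\leq CK$, this gives
\[
\|D^kg\|_{t_{j+1}}\leq k!\,\vartheta^k\|g\|_{t_j},\qquad
\vartheta=\frac{CKe^{-j}\eps_1}{\alpha r}
\leq\frac{Cc_1e^{-j}\eps_1}{r^2}\leq\frac13 .
\]
Take $g=w+z_j+f_j$, for which $\|g\|_{t_j}\leq Cr^2$, and put
\[
b(\tau)=\sum_{k=0}^J\frac{\tau^k}{k!}D^ka_j,\qquad 0\leq\tau\leq1 .
\]
As $Da_j=Dg-f''$, we have $b(1)=|\xi|^2+z_j+f'+\tilde f$, where
\[
\tilde f=\sum_{k=1}^J\frac{D^kg}{k!}-\sum_{k=2}^J\frac{D^{k-1}f''}{k!},
\qquad \|\tilde f\|_{t_{j+1}}\leq C\vartheta r^2\leq e^{-j-1}\eps_1
\]
for small $c_1$. Let $z_{j+1}=z_j+f'$, and let $f_{j+1}$ be the part of
$\tilde f$ with $|\gamma|\leq R$. This proves \eqref{e:ind}. We also
have
\begin{equation}\label{e:taylor}
\|Db(\tau)-b'(\tau)\|_1\leq\frac{\|D^{J+1}a_j\|_1}{J!}
\leq C(J+1)3^{-J}=O(\hbar^{N+1}).
\end{equation}

\emph{The unitary operator.} Write
$\widehat a=\one_{B(2r)}\Op(a)\one_{B(2r)}$. Since $|\eta|\leq2$ on
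$B(2r)$,
\[
\|\widehat a\|\leq\sum|a_{\gamma\beta}|2^{|\beta|}\leq\|a\|_1,
\]
and the terms with $|\gamma|>R$ contribute at most
$\hbar^{N+1}\|a\|_1$. Put
\[
S_j=\widehat s_j/\hbar,\qquad U=e^{-iS_0}\cdots e^{-iS_{J-1}},\qquad
z=z_J .
\]
Let $\phi(\xi)=\min(1,\dist(\xi,Y))$ and $\mu=\hbar^{-1/2}$. Conjugation
by $e^{\mu\phi}$ multiplies a matrix element of frequency $\gamma$,
$|\gamma|\leq R$, by a number within $2\mu\hbar|\gamma|$ of $1$. Hence
\[
\sum_j\|e^{\mu\phi}S_je^{-\mu\phi}-S_j\|
\leq\frac{8\mu}{\sigma}\sum_j\|s_j\|_1
\leq\frac{16\mu\eps_1}{\sigma\alpha}\leq\frac{C\mu r}{L}
\leq\frac{\mu r}{200}.
\]
It follows that every product $W=\prod_je^{-i\tau_jS_j}$ with
$|\tau_j|\leq1$ satisfies
$\|e^{\mu\phi}We^{-\mu\phi}\|\leq e^{\mu r/200}$. Therefore
\begin{equation}\label{e:W}
\|\one_XW\one_Y\|\leq e^{-\mu r/200}=O(\hbar^\infty)
\quad\text{if }\dist(X,Y)\geq r/100 .
\end{equation}
This includes \eqref{e:local}.

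\emph{The conjugation.} The operators $\Op(s_j)$ and $\Op(b(\tau))$
change momenta by $O(\hbar JR)=o(r)$. So
\[
Q_j(\tau)=i[S_j,\widehat{b(\tau)}]-\widehat{Db(\tau)}
\]
vanishes on the range of $\one_{B(3r/2)}$. Its norm is $O(\hbar^{-1})$.
Differentiating $e^{-i\tau S_j}\widehat{b(\tau)}e^{i\tau S_j}$ and using
\eqref{e:taylor}, we get
\[
\widehat a_je^{-iS_j}-e^{-iS_j}\widehat a_{j+1}
=\int_0^1e^{-i\tau S_j}Q_j(\tau)e^{-i(1-\tau)S_j}\,d\tau
+O(\hbar^{N+1}).
\]
Insert this in the telescoping sum for
$(\widehat a_0U-U\widehat a_J)\one_{B(r)}$. Each $Q_j(\tau)$ is followed
by an operator $W\one_{B(r)}$ and contributes $O(\hbar^\infty)$ by
\eqref{e:W}. The sum is therefore $O(J\hbar^{N+1})=O(\hbar^N)$. Finally,
both $(P(p)-\widehat a_0)\one_{B(3r/2)}$ and
$(\widehat a_J-\Op(|\xi|^2+z))\one_{B(r)}$ are $O(\hbar^{N+1})$, and
$P(p)\one_{B(2r)}=O(1)$. Together with \eqref{e:local}, this gives
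\eqref{e:conj}.
\end{proof}

Put $\delta=\hbar^{4n+4}$ and $\delta_1=\hbar^{2n+3}$. The next two
lemmas describe what happens when a vector $u$ with
\begin{equation}\label{e:u}
\|u\|=1,\qquad\|(P(p)-1)u\|\leq\delta
\end{equation}
has some mass near $\xi_0$. The first is the quantum counterpart of
confinement by convexity.

\begin{lemma}\label{l:res}
In the setting of Proposition~\ref{p:nf}, suppose that $u$ satisfies
\eqref{e:u} and $\|\one_{B(r/10)}u\|\geq\hbar^n$. Then there is a unit
vector $v=\one_{B(2r)}v$ with $\|(P(p)-1)v\|\leq\delta_1$.
\end{lemma}

\begin{proof}
On the range of $\one_{B(r)}$ consider
\[
G=w+\one_{B(r)}\Op(z)\one_{B(r)},\qquad Z=1+\ell+G .
\]
Since $z$ is resonant, $G$ commutes with $\ell$, and hence with $Z$. Let
$\Pi$ be the spectral projection of $G$ for $(-\infty,r^2/10]$, extended
by zero. We claim that
\begin{equation}\label{e:Pi}
(1-\one_{B(r/2)})\Pi=O(\hbar^\infty),\qquad
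\one_{B(r/5)}(1-\Pi)=O(\hbar^\infty).
\end{equation}
Let $Gy=\lambda y$, $\|y\|=1$. The operator $G-w$ has norm at most
$r^2/200$ and changes momenta by at most $\hbar R$. If
$|w-\lambda|\geq r^2/100$ on a set $X$, it follows that
$\|\one_Xy\|\leq\frac12\|\one_{X'}y\|$, where $X'$ is the closed
$\hbar R$-neighborhood of $X$. When $\lambda\leq r^2/10$, apply this to
the complements of the balls $B(t)$, $2r/5\leq t\leq r/2$. When
$\lambda>r^2/10$, apply it to the balls $B(t)$, $r/5\leq t\leq3r/10$. In
each case it can be iterated at least $\hbar^{-1/2}$ times. There are
$O(\hbar^{-n})$ eigenvectors, so \eqref{e:Pi} follows.

Put $T=U\Pi$ and $y=T^*u$. By \eqref{e:conj} and \eqref{e:Pi},
$P(p)T-TZ=O(\hbar^N)$. Thus $(Z-1)y=O(\delta)$, and then
$(P(p)-1)Ty=O(\delta)$. By \eqref{e:local} and \eqref{e:Pi},
\[
\one_{B(r/10)}u=\one_{B(r/10)}U\one_{B(r/5)}y+O(\hbar^\infty),
\]
so $\|Ty\|=\|y\|\geq\hbar^n/2$. Take $v=Ty/\|Ty\|$.
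\end{proof}

Suppose now that $\xi_0\cdot\gamma\neq0$ for $0<|\gamma|\leq R$. Then
$z$ depends only on $\xi$, and the model operator is multiplication by
$F(\xi)=|\xi|^2+z(\xi)$. The bound on $\|z\|_1$ gives
\begin{equation}\label{e:F}
|\partial^\beta z|\leq C\eps r^{-|\beta|}\quad\text{on }B(r),\qquad
|\beta|\leq2 .
\end{equation}
By \eqref{e:conj}, the unit vectors $\varphi_m=Ue_m$ satisfy
\begin{equation}\label{e:quasi}
(P(p)-F(\xi_m))\varphi_m=O(\hbar^N)\quad\text{if }\xi_m\in B(r).
\end{equation}

\begin{lemma}\label{l:nonres}
In this situation, suppose that $u$ satisfies \eqref{e:u} and
$\|\one_{B(r/2)}u\|\geq\hbar^n$. Then there is $m$ such that
$\xi_m\in B(2r/3)$, $(u,\varphi_m)\neq0$ and $|F(\xi_m)-1|\leq\delta_1$.
\end{lemma}

\begin{proof}
By \eqref{e:local}, $\|\one_{B(2r/3)}U^*u\|\geq\hbar^n/2$. So
$|(u,\varphi_m)|\geq\hbar^{2n}$ for one of the $O(\hbar^{-n})$ indices
with $\xi_m\in B(2r/3)$. By \eqref{e:u} and \eqref{e:quasi},
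$(F(\xi_m)-1)(u,\varphi_m)=O(\delta)$.
\end{proof}

\section{Lattice directions and a covering of the sphere}\label{s:cover}

Fix a unit vector $\theta$ such that
\begin{equation}\label{e:dio}
|\theta\cdot\gamma|\geq c|\gamma|^{1-n},\qquad
\gamma\in\Gamma^*\setminus\{0\}.
\end{equation}
For example, take a basis $(\gamma_j)$ of $\Gamma^*$ and normalize the
vector $\theta'$ with $\theta'\cdot\gamma_j=2^{(j-1)/n}$. Indeed,
$\theta'\cdot\gamma$ is then a nonzero algebraic integer of
$\mathbb Q(2^{1/n})$ whose other $n-1$ conjugates are $O(|\gamma|)$.

For $l\in\Gamma\setminus\{0\}$ put $\zeta_l=l/|l|$. The lattice
$\Gamma^*\cap l^\perp$ has rank $n-1$ and covolume $O(|l|)$. By
Minkowski's theorem it contains $\gamma\neq0$ with
$|\gamma|\leq C|l|^{1/(n-1)}$. Since
$|\theta\cdot\gamma|\leq|\zeta_l\pm\theta|\,|\gamma|$, we obtain
\begin{equation}\label{e:dio2}
|\zeta_l\pm\theta|\geq c|l|^{-n/(n-1)}.
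\end{equation}

We apply Proposition~\ref{p:nf} at two kinds of centers. At
$\xi_0=\pm\theta$ we may take $\alpha=cR^{1-n}$, and we choose
\[
r_*=c_2K^{-n}
\]
with $c_2$ so small that $r_*\leq c_1\alpha/K$. At $\xi_0=\zeta_l$ we
may take $\alpha=4\pi/|l|$, and we choose
\[
r_l=\rho/|l|,\qquad \rho=c_3/K,\qquad 0<c_3\leq c_1 .
\]

\begin{lemma}\label{l:cover}
If $c_3$ is small enough, there are a set
$\mathcal L\subset\Gamma\setminus\{0\}$ with at most $\hbar^{-n}$
elements and a number $r_0$, $cK^{-n}\leq r_0\leq r_*$, such that:

(1) $r_l\geq r_0$ and $|\zeta_l\pm\theta|\geq100r_l$ for
$l\in\mathcal L$ and both signs;

(2) the shell $\bigl||\xi|-1\bigr|\leq r_0/20$ is covered by the balls
of radius $r_*/2$ about $\pm\theta$ and the balls of radius $r_l/10$
about $\zeta_l$, $l\in\mathcal L$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a unit vector. Minkowski's theorem, applied to a cylinder
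with axis $\R\zeta$, gives $l\in\Gamma\setminus\{0\}$ with
\[
|l|\leq C\rho^{1-n},\qquad \dist(l,\R\zeta)\leq\rho/40,\qquad
l\cdot\zeta\geq0 .
\]
Then $|\zeta-\zeta_l|\leq r_l/20$. There are $O(K^{n(n-1)})$ vectors
with $0<|l|\leq C\rho^{1-n}$, which is fewer than $\hbar^{-n}$, and they
have $r_l\geq c\rho^n$. Let $r_0$ be the least of $r_*$ and these $r_l$.
The balls of radius $r_l/10$ about these $\zeta_l$ cover the shell.

Suppose that $|\zeta_l\mp\theta|<100r_l$ for one of the signs. By
\eqref{e:dio2}, $|l|\geq c\rho^{1-n}$, so $r_l\leq Cc_3^nK^{-n}$ with
$C$ independent of $c_3$. For small $c_3$ this is at most $r_*/300$. The
ball about $\zeta_l$ then lies in the ball of radius $r_*/2$ about
$\pm\theta$ and can be discarded. Let $\mathcal L$ consist of the
remaining vectors.
\end{proof}

\section{Proof of the main results}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:general}]
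The constants $c_1,c_2,c_3$ are now fixed. Choose $c_0$ so that
$\eps\leq\kappa r_0^2$, where $\kappa\leq c_1$ is a small constant. The
radii $r_*$ and $r_l$, $l\in\mathcal L$, lie between $c\hbar^{1/8}$ and
$C/L$, so all of them satisfy \eqref{e:small}. Denote by $F_\pm$ and
$\varphi^\pm_m$ the functions and vectors in \eqref{e:quasi} for
$\xi_0=\pm\theta$, $r=r_*$. By \eqref{e:F}, on the balls of radius $r_*$
about $\pm\theta$,
\[
F_\pm=|\xi|^2+O(\eps),\qquad \nabla F_\pm=2\xi+O(\kappa r_0),\qquad
\nabla^2F_\pm=2I+O(\kappa).
\]

Let $\mathcal Y=\{y\in\theta^\perp:|y|\leq\hbar\}$. For
$y\in\mathcal Y$ solve $F_+(p(y))=1$ with $p(y)=y+\psi(y)\theta$ near
$\theta$. Implicit differentiation gives
\[
|p(y)-\theta|\leq r_0/20,\qquad|\nabla\psi|\leq r_0,\qquad
\nabla^2\psi=-I+O(\kappa+r_*).
\]
For $l\in\mathcal L$ let $P_l(y)$ be the compression of $P(p(y))$ to the
span of the $e_m$ with $|\theta+\hbar m-\zeta_l|\leq3r_l$. This space
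does not depend on $y$. Call $y$ \emph{bad} if one of the following
holds:
\begin{itemize}
\item[(a)] some $P_l(y)$, $l\in\mathcal L$, has an eigenvalue within
$\delta_1$ of $1$;
\item[(b)] $|F_+(p(y)+\hbar m)-1|\leq\delta_1$ for some $m\neq0$ with
$|\hbar m|\leq3r_*/4$;
\item[(c)] $|F_-(p(y)+\hbar m)-1|\leq\delta_1$ for some $m$ with
$|2\theta+\hbar m|\leq3r_*/4$.
\end{itemize}
We show that most $y$ are not bad. A prime will denote the derivative
along a unit vector $e\in\theta^\perp$, so that $p'=e+\psi'\theta$. By
Fubini's theorem, a set that meets each line parallel to $e$ in length
at most $t$ has relative measure $O(t/\hbar)$ in $\mathcal Y$.

(a) By Lemma~\ref{l:cover}, the projection of $\zeta_l$ to
$\theta^\perp$ has length at least $70r_l$. Let $e$ be its direction.
The momenta occurring in $P_l(y)$ are within $4r_l$ of $\zeta_l$, so
$2\xi_m\cdot p'\geq128r_l$. The derivative of the part coming from $q$
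has norm $O(\eps)$. Hence
\[
P_l'(y)\geq r_l\geq\hbar^{1/4}
\]
as matrices, and each of the $O(\hbar^{-n})$ ordered eigenvalues
increases at least at this rate. Summing over $l$, we find that (a)
holds on a set of relative measure $O(\delta_1\hbar^{-2n-5/4})$.

(b) Put $v=\hbar m$ and $f(y)=F_+(p(y)+v)-F_+(p(y))$. Note that
$|v|\geq c\hbar$. If $|v\cdot\theta|\geq|v|/2$, then
$f=2\theta\cdot v+O(r_*|v|)$, so $|f|\geq|v|/2>\delta_1$ everywhere.
Otherwise let $e$ be the direction of the projection of $v$ to
$\theta^\perp$. Then
\[
f'=2v\cdot p'+O(\kappa|v|)\geq|v|/2 .
\]
Summing over $m$ gives relative measure $O(\delta_1\hbar^{-n-2})$.

(c) For $f(y)=F_-(p(y)+\hbar m)-1$ and any $e$,
\[
f''=\nabla^2F_-(p',p')+\psi''\,\nabla F_-\cdot\theta
=4+O(\kappa+r_*)\geq1,
\]
since $\nabla F_-=-2\theta+O(r_*)$. So $\{|f|\leq\delta_1\}$ meets each
line in length $O(\delta_1^{1/2})$. Summing over $m$ gives relative
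measure $O(\delta_1^{1/2}\hbar^{-n-1})$.

All three bounds are $O(\hbar^{1/2})$. Choose $y$ that is not bad and
put $p_*=p(y)$. By \eqref{e:quasi} for $\varphi^+_0$, the spectral
subspace of $P(p_*)$ for $[1-\delta,1+\delta]$ is nonzero. We claim that
it is one-dimensional.

If not, it contains a unit vector $u\perp\varphi^+_0$, and $u$ satisfies
\eqref{e:u}. By \eqref{e:rel},
$\|(|\xi|^2-1)u\|\leq C(\delta+\eps)$. The part of $u$ outside the shell
of Lemma~\ref{l:cover} thus has norm $O((\delta+\eps)/r_0)$, which is
less than $1/2$. Consequently $\|\one_Xu\|\geq\hbar^n$ for one of the
covering balls $X$. If $X$ is centered at some $\zeta_l$,
Lemma~\ref{l:res} gives a unit vector $v$ in the space on which $P_l(y)$
acts, with $\|(P_l(y)-1)v\|\leq\delta_1$. Then (a) holds. If $X$ is
centered at $-\theta$, Lemma~\ref{l:nonres} gives (c). If it is centered
at $\theta$, the same lemma gives (b); here $m\neq0$ because
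$(u,\varphi^+_m)\neq0$. Each case contradicts the choice of $y$.

So exactly one eigenvalue $\lambda_j(p_*)$ lies in
$[1-\delta,1+\delta]$. Put $t=\hbar^{4n+5}$ and
$p_\pm=p_*\pm t\theta$. By \eqref{e:lip},
$|\lambda_k(p_\pm)-1|\geq\delta/2$ for all $k\neq j$. By
\eqref{e:quasi}, $P(p_\pm)$ has an eigenvalue
\[
F_+(p_\pm)+O(\hbar^N)=1\pm2t\,(1+o(1)),
\]
which must be $\lambda_j(p_\pm)$. The range of the continuous function
$\lambda_j$ therefore contains $[1-t,1+t]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Constants may now depend on ${\bf A}$, $V$ and $s$. For $E\geq1$ put
$\hbar=hE^{-1/2}$ and $L=\log(1/\hbar)$. Then $E^{-1}H^h$ has Weyl
symbol $|\xi|^2+\tilde q$, where
\[
\tilde q=-2E^{-1/2}{\bf A}\cdot\xi+E^{-1}(|{\bf A}|^2+V),\qquad
|\tilde q_\gamma|\leq CE^{-1/2}e^{-c|\gamma|^{1/s}}.
\]
Let $q$ be the part of $\tilde q$ with $|\gamma|\leq(C_1L)^s$. For large
$C_1$, the omitted part satisfies \eqref{e:rel} with
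$\eps'=O(\hbar^{4n+6})$. Take
$\sigma=\min\bigl(1,\frac c2(C_1L)^{1-s}\bigr)$. The frequencies of $q$
satisfy $\sigma|\gamma|\leq\frac c2|\gamma|^{1/s}$, so
\[
|q|_\sigma\leq CE^{-1/2},\qquad K\leq CL^s .
\]
Thus Theorem~\ref{t:general} applies once $E$ is large and
$E\geq C_2L^{4ns}$. Since $L=|\log h|+\frac12\log E$, both conditions
hold for all $E\geq C|\log h|^{4ns}$ if $C$ is large.

One band function of $P$ then takes the values $1\pm\hbar^{4n+5}$. By
the min-max principle, restoring the omitted terms changes these values
by $O(\hbar^{4n+6})$. Hence $E\in\Spec H^h$. If ${\bf A}=0$, we have
$|q|_\sigma\leq CE^{-1}$, and $E\geq C_2L^{2ns}$ suffices.

Finally, $H^h\geq-\frac12h^2\Delta-C$, so a Floquet fiber has
$O(h^{-n}E^{n/2})$ eigenvalues below $E\geq1$. Different gaps have
different numbers of bands below them, which gives the bound on the
number of gaps.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:metric}]
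Conjugation by $(\det g)^{1/4}$ turns $-\hbar^2\Delta_g$ into the
operator in $L^2(\R^n)$ with Weyl symbol
$\sum g^{jk}\xi_j\xi_k+\hbar^2W$. Here $W$ is a polynomial in the
$g^{jk}$ and the first and second derivatives of the $g_{jk}$, and each
of its terms contains a derivative. The norms $|\cdot|_\sigma$ are
submultiplicative, so $|q|_\sigma\leq C\eps$ for small $\eps$. With
$\hbar=E^{-1/2}$, Theorem~\ref{t:general} applies when $E\geq E_1$ and
$\log E\leq c\,\eps^{-1/(2n)}$. If $\eps$ is not small, the interval in
the statement is empty for small $c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:sharp}]
Fix $M$. It suffices to show that, for small $h$, the spectrum in
$[0,E_0]$ lies within $O(h^M)$ of a set of $O(h^{-n})$ points, with
$E_0$ independent of $M$. Let $u$ be a Bloch eigenfunction with
eigenvalue $\lambda\leq E_0$, normalized on $\Omega=[-1/2,1/2]^n$. For
real compactly supported Lipschitz $\Phi$ we have Agmon's identity
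\begin{equation}\label{e:agmon}
\int|(ih\,d+{\bf A})(\Phi u)|^2+(V-\lambda)|\Phi u|^2
=h^2\int|\nabla\Phi|^2|u|^2 .
\end{equation}
Suppose that $u$ is $O(h^\infty)$ in $L^2$ of a fixed neighborhood of
$\partial\Omega$. By \eqref{e:agmon}, so is its magnetic gradient in a
smaller one. Cutting $u$ off inside $\Omega$ shows that $\lambda$ is
within $O(h^\infty)$ of an eigenvalue of $H^h$ on $\R^n/\Z^n$. There are
$O(h^{-n})$ such eigenvalues below $2E_0$.

(1) Take $V=\sum_j(1-\cos2\pi x_j)$ and $E_0=1$. Since $V\geq3/2$ near
$\partial\Omega$, the required decay is the usual Agmon estimate.

(2) First let $n=2$. Choose a periodic $b\in G^s$ with mean $1$,
supported within distance $1/8$ of $\Z^2$. The form
$(1-b)\,dx_1\wedge dx_2$ has a periodic primitive ${\bf A}\in G^s$. Put
$a=1/100$ and $E_0=a^2/2$. We may assume that $\lambda$ is at distance
at least $h^M$ from the Landau levels $(2j+1)h$, since only $O(h^{-1})$
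of them are relevant.

The field equals $1$ on the disc of radius $3/8$ about any point of
$\partial\Omega$. In the symmetric gauge on this disc, the angular
Fourier components $u_m$ of $u$ solve the equation separately. For
radial $\Phi$,
\[
|(ih\,d+{\bf A})(\Phi u_m)|^2=h^2|\partial_r(\Phi u_m)|^2
+W_m|\Phi u_m|^2,\qquad W_m=\Bigl(\frac{hm}r-\frac r2\Bigr)^2 .
\]
The set $I_m=\{r:W_m(r)\leq a^2\}$ is empty or an interval of length at
most $2a$, and $W_m-\lambda\geq a^2/2$ outside it. By \eqref{e:agmon}
with exponential weights, $u_m$ and $h\partial_ru_m$ are
$O(e^{-c/h})\|u_m\|$ in $L^2$ of the region where $r\leq1/3$ and
$\dist(r,I_m)\geq a$, uniformly in $m$.

This region contains $\{r\leq1/8\}$ unless $I_m\subset[0,1/8+3a]$. In
that case take a radial cutoff $\chi$ equal to $1$ for $r\leq1/5$ and to
$0$ for $r\geq1/4$. If $H_0$ is the Landau Hamiltonian, then
$(H_0-\lambda)\chi u_m=O(e^{-c/h})\|u_m\|$, and therefore
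$\|\chi u_m\|=O(h^{-M}e^{-c/h})\|u_m\|$. Summing over $m$ gives the
decay of $u$ near $\partial\Omega$.

For even $n>2$, take the sum of $n/2$ copies of this potential, one in
each pair of variables. The spectrum is then the sum of $n/2$ copies of
the planar spectrum, which is contained in $[0,\infty)$.
\end{proof}

\end{document}
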